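# ON THE COHOMOLOGY OF BERNOULLI SHIFTS OF GROUPS WITH VANISHING FIRST $\ell^2$-BETTI NUMBER

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be any countable nonamenable group with $\beta_1^{(2)}(G)=0$. We show that a cocycle for a Bernoulli shift of $G$, with values in an arbitrary Polish group, is cohomologous to a homomorphism as soon as its values can usually be recovered after a sparse random erasure of coordinates. This includes all finitary cocycles, with no moment condition.

## 1. Introduction

Let $G$ be a countable group and $(X_0,\mu_0)$ a nontrivial standard probability space. The Bernoulli shift is the action of $G$ on $(X,\mu)=(X_0,\mu_0)^G$ given by $(gx)_h=x_{g^{-1}h}$. A *cocycle* with values in a Polish group $L$ is a Borel map $w:G\times X\to L$ such that $w(gh,x)=w(g,hx)w(h,x)$ a.e. It *untwists* if
$$w(g,x)=\varphi(gx)\rho(g)\varphi(x)^{-1}\quad\text{a.e.}$$
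for some homomorphism $\rho:G\to L$ and some Borel map $\varphi:X\to L$.

Popa and Sasyk ([PS]) showed that all $\mathbb T$-valued cocycles untwist when $G$ has an infinite normal subgroup with relative property (T). Popa extended this to all targets of finite type, in particular to countable groups, and then to nonamenable direct products of two infinite groups ([P1], [P2]). Further classes of groups were treated in [PeS], [T] and [Di]. Peterson and Sinclair ([PeS]) showed that such superrigidity forces $\beta_1^{(2)}(G)=0$. Popa's question, recorded in [PeS], is whether this condition is also sufficient for nonamenable $G$.

We answer it positively, for every group and every Polish target, under one hypothesis on the cocycle. Erase each coordinate of $x$ independently with probability $t$. Call a Borel map $f$ on $X$ *robust* if the probability that the remaining coordinates determine $f(x)$ tends to $1$ as $t\to0$. Call $w$ robust if each $w(g,\cdot)$ is. Finitary maps are robust, however heavy the tail of their coding radius. So are many maps that are not finitary (see 2.2).

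**Theorem.** *If $G$ is a countable nonamenable group with $\beta_1^{(2)}(G)=0$, then every robust cocycle for a Bernoulli shift of $G$, with values in any Polish group, untwists.*

**Corollary.** *Assume in addition that $G$ has no nontrivial finite normal subgroup. If a Bernoulli shift of $G$ is orbit equivalent to a free measure preserving action of a countable group $\Lambda$, and the associated cocycle $G\times X\to\Lambda$ is robust (e.g. finitary), then $G\simeq\Lambda$ and the actions are conjugate.*

This falls short of an answer for all measurable cocycles. For a general Borel map with countable range, the remaining coordinates usually predict the value with conditional probability close to $1$. Our proof needs this probability to be equal to $1$. On the other hand, we assume no finite generation, soficity or approximation property of $G$, and no invariant metric on $L$.

The closest earlier results are those of [PeS], where $\ell^2$-cohomology enters through closable derivations, and those of Chung–Jiang and Cohen ([CJ], [Co]). The latter untwist *continuous* cocycles with discrete target on full shifts over finitely generated one-ended groups. As they do, we change one coordinate at a time. For a continuous cocycle such a change affects finitely many edges of the Cayley graph, so that one-endedness applies. For a robust cocycle it may affect infinitely many. It still affects only finitely many edges at each stage of a suitable random exhaustion of $G\times G$, and this allows us to use $\beta_1^{(2)}(G)=0$. The end of the proof adapts the malleability and weak mixing argument of [PS], [P1] and [F].

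## 2. Preliminaries

For $E\subset G$ and $x,y\in X$, let $x[E,y]$ be the point which agrees with $y$ on $E$ and with $x$ off $E$. By a *$t$-set* we mean a random subset of $G$ which contains each element independently with probability $t$.

If $f$ is a Borel map from $X$ to a standard Borel space, put
$$A(f,E)=\{x\in X:\ y\mapsto f(x[E,y])\text{ is essentially constant}\}.$$
This condition is Borel in $(x,E)$ and involves only the coordinates of $x$ off $E$. By Fubini's theorem, on $A(f,E)$ the map $f$ agrees a.e. with a function of those coordinates. Hence, for each fixed $E$:

$(*)$ *If $x,x'$ are random points which both have law $\mu$ and agree off $E$, then $f(x)=f(x')$ a.s. on the event $x\in A(f,E)$.*

**2.1. Definition.** The map $f$ is *robust* if $\mathbb P(x\in A(f,E))\to1$ as $t\to0$, where $x$ has law $\mu$ and $E$ is an independent $t$-set.

It is *stable* if $\sup\mathbb P(f(x)\ne f(x'))\to0$ as $t\to0$. Here the supremum is over all random triples $(E,x,x')$ such that $E$ is a $t$-set and, conditionally on $E$, the points $x,x'$ both have law $\mu$ and agree off $E$.

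**2.2. Remarks.** 1°. A map $f$ is *finitary* if $X$ is, up to a null set, a countable union of sets $C_k$ with the following property: both $C_k$ and $f|_{C_k}$ depend only on a finite set $D_k$ of coordinates. Then $C_k\subset A(f,E)$ a.e. whenever $E\cap D_k=\emptyset$, so $f$ is robust.

2°. Let $X_0=\{0,1\}$, and let $\mu=\mu_p$ have density $p\in(0,1)$. If $C$ is an increasing Borel event and $q\mapsto\mu_q(C)$ is continuous at $p$, then $1_C$ is robust. Indeed, filling $E$ with zeros and with ones gives
$$\mathbb P(x\notin A(1_C,E))\le\mu_{p+t(1-p)}(C)-\mu_{p(1-t)}(C).$$
For all but countably many supercritical $p$, this applies to the event that $e$ lies in an infinite open cluster of a Cayley graph. The indicator of that event is not finitary.

3°. Translates of robust maps are robust, and so are Borel functions of finitely many robust maps. Robustness of a cocycle can therefore be checked on generators.

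4°. Robust maps are stable, by $(*)$. Every Borel map with countable range is stable, since outside a set of arbitrarily small measure it agrees with a function of finitely many coordinates. Stability is preserved by taking Borel functions of finitely many maps. It is also preserved by composition with a map $Z_0^G\to X_0^G$ induced by a measure preserving map of the bases. Finally, if $f_1,f_2,\dots$ are stable and $k:X\to\mathbb N$ is Borel, then $x\mapsto f_{k(x)}(x)$ is stable. Indeed, for any $K$ the probability that it differs at $x$ and $x'$ is at most
$$\mathbb P(k(x)>K)+\mathbb P(k(x)\ne k(x'))+\sum_{i\le K}\mathbb P(f_i(x)\ne f_i(x')).$$

**2.3. Lemma.** *If $f$ is robust, then the set*
$$\operatorname{Piv}_f(x,y)=\{v\in G:\ f(x[\{v\},y])\ne f(x)\}$$
*is finite for a.e. $(x,y)\in X\times X$.*

*Proof.* Let $E$ be a $t$-set independent of $(x,y)$. By $(*)$, on the event $x\in A(f,E)$ the set $E$ a.s. misses $\operatorname{Piv}_f(x,y)$. A $t$-set with $t>0$ a.s. meets any given infinite set. So $\operatorname{Piv}_f$ is finite with probability at least $\mathbb P(x\in A(f,E))$. Let $t\to0$. $\square$

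The next lemma replaces the usual weak mixing argument, which needs a bi-invariant metric on the target.

**2.4. Lemma.** *Let $Y,Z$ be Bernoulli shifts of an infinite group $G$, and let $\Psi:Y\times Z\to L$ be stable. Suppose that there are Borel maps $\alpha,\beta:G\times Y\to L$ with*
$$\Psi(gy,gz)=\alpha(g,y)\Psi(y,z)\beta(g,y)^{-1}\quad\text{a.e., for all }g\in G.$$
*Then $\Psi$ agrees a.e. with a stable function of $y$ alone.*

*Proof.* Take independent points $y\in Y$ and $z,z'\in Z$, and an independent uniform coloring $\kappa\in\{1,\dots,M\}^G$. Put $z^j=z[\{\kappa\le j\},z']$. The points $z^{j-1}$ and $z^j$ agree off the $1/M$-set $\{\kappa=j\}$. So for $M$ large each event
$$\Psi(y,z^{j-1})=\Psi(y,z^j)$$
has positive probability. These events are $G$-invariant, and the shift on $(y,z,z',\kappa)$ is ergodic. They therefore have probability $1$, and $\Psi(y,z)=\Psi(y,z')$ a.e. To see that the resulting function of $y$ is stable, apply Definition 2.1 to $\Psi$, keeping $z$ independent and unchanged. $\square$

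For a finite set $S\subset G$, let $\mathcal E_S=\{(a,b)\in G\times G:a^{-1}b\in S\}$, with $G$ acting by left translation. Define the bounded operator $\partial:\ell^2(\mathcal E_S)\to\ell^2(G)$ by $\partial\delta_{(a,b)}=\delta_b-\delta_a$. For $u:G\to\mathbb R$ write $du(a,b)=u(b)-u(a)$.

If $U\subset\mathcal E_S$ is symmetric, call $a\in G$ *transient for $U$* if $\partial j=\delta_a$ for some $j\in\ell^2(U)$. By the finite energy flow criterion ([LP], Chapter 2), this is equivalent to transience of the random walk on the component of $a$ in $U$. The following fact goes back to [BLS]; we include a short proof.

**2.5. Lemma.** *If $G$ is nonamenable, there are a finite symmetric set $S\ni e$ and $h>0$ with the following property. Any $G$-invariant random symmetric set $U\subset\mathcal E_S$ with $\sum_{s\in S}\mathbb P((e,s)\notin U)<h/2$ has a transient vertex with positive probability.*

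*Proof.* By Reiter's criterion, choose $S$ and $h$ so that $\sum_{a\in G,s\in S}|p(a)-p(as)|\ge h$ for every probability vector $p$ on $G$. Consider the chain which, at $a$, picks $s\in S$ uniformly, moves to $as$ if $(a,as)\in U$, and otherwise stays at $a$. It is symmetric and aperiodic. Let $p_n$ be its $n$-step transition matrix. Applying the inequality to $p_n(\cdot,e)$ and using invariance, we get
$$h\le\sum_{s\in S}\mathbb E\sum_a|p_n(a,e)-p_n(as,e)|=\sum_{s\in S}\mathbb E\,\|p_n(e,\cdot)-p_n(s,\cdot)\|_1.$$
Orey's theorem ([O]) states that $\|p_n(a,\cdot)-p_n(b,\cdot)\|_1\to0$ for any two states of an irreducible, aperiodic, recurrent chain. If a.s. all components of $U$ were recurrent, letting $n\to\infty$ would give $h\le2\sum_s\mathbb P((e,s)\notin U)$. $\square$

Let $\mathcal Z_S=\ker\partial\subset\ell^2(\mathcal E_S)$. For $\Gamma\subset G\times G$, let $\mathcal B(\Gamma)\subset\ell^2(\Gamma)$ be the closed span of the *triangles*
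$$\delta_{(a,b)}+\delta_{(b,c)}-\delta_{(a,c)},\qquad(a,b),(b,c),(a,c)\in\Gamma.$$
We use the Cheeger–Gromov formula for the standard simplicial model of $EG$ ([CG]; see also [L], Chapter 6):
$$\beta_1^{(2)}(G)=\sup_S\ \inf_{T\supset S}\Big(\dim_G\mathcal Z_S-\dim_G\big(\mathcal Z_S\cap\mathcal B(\mathcal E_T)\big)\Big),\tag{2.a}$$
where $S,T$ run over the finite subsets of $G$. The next lemma is in the spirit of Gaboriau's computation of $\ell^2$-Betti numbers by measurable exhaustions ([G1], [G2]).

**2.6. Lemma.** *Assume $\beta_1^{(2)}(G)=0$, and let $G$ act on a standard probability space $\Omega$, preserving the measure. For $n\ge1$ let $S_n\subset G$ be finite, and let $\Gamma_n(\omega)\subset\mathcal E_{S_n}$ depend measurably and equivariantly on $\omega$. Assume that $\Gamma_n(\omega)$ increases to $G\times G$ a.e. Then the following holds for a.e. $\omega$.*

*If $u:G\to\mathbb R$ is any function such that $du$ is square summable on each $\Gamma_n(\omega)$, then $\langle du,j\rangle=0$ for all $m$ and all $j\in\ell^2(\Gamma_m(\omega))$ with $\partial j=0$.*

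*Proof.* For finite $T\subset G$, the bounded measurable equivariant fields of operators on $\ell^2(\mathcal E_T)$ form a finite von Neumann algebra, with faithful normal trace
$$\operatorname{Tr}(Q)=\sum_{s\in T}\int\langle Q(\omega)\delta_{(e,s)},\delta_{(e,s)}\rangle\,d\omega.$$
This assigns a dimension to each measurable equivariant field of closed subspaces. It does not change when $T$ is enlarged, and it equals $\dim_G$ on constant fields. As usual, if $V'\subset V$ and $W$ are such fields, the codimension of $W\cap V'$ in $W\cap V$ is at most that of $V'$ in $V$.

Fix $m$, and put $W(\omega)=\mathcal Z_{S_m}\cap\ell^2(\Gamma_m(\omega))$. Let $\varepsilon>0$. By (2.a) there is a finite $T\supset S_m$ such that $W\cap\mathcal B(\mathcal E_T)$ has codimension at most $\varepsilon$ in $W$.

The space $\mathcal B(\mathcal E_T)$ is spanned by $\mathcal B(\mathcal E_T\cap\Gamma_n(\omega))$ together with those triangles of $\mathcal E_T$ which have a side outside $\Gamma_n(\omega)$. Fix $s,t\in T$ with $st\in T$, and consider the triangles of the latter kind with vertices $(a,as,ast)$. Their closed span is the closure of the range of a bounded equivariant operator defined on $\ell^2$ of the set of such $a$. Its dimension is therefore at most the probability that $e$ belongs to this set, which tends to $0$ as $n\to\infty$. Thus, for large $n$, the codimension of $\mathcal B(\mathcal E_T\cap\Gamma_n)$ in $\mathcal B(\mathcal E_T)$ is at most $\varepsilon$.

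It follows that $W\cap\mathcal B(\Gamma_n)$ has codimension at most $2\varepsilon$ in $W$ for large $n$. Since $\varepsilon$ is arbitrary and the trace is faithful, the increasing union $\bigcup_nW(\omega)\cap\mathcal B(\Gamma_n(\omega))$ is dense in $W(\omega)$ for a.e. $\omega$.

Fix an $\omega$ for which this holds for all $m$, and let $u$ be as in the statement. For $n\ge m$, the restriction of $du$ to $\Gamma_n(\omega)$ is in $\ell^2$ and is orthogonal to every triangle, hence to $\mathcal B(\Gamma_n(\omega))$. So the continuous functional $j\mapsto\langle du,j\rangle$ vanishes on a dense subspace of $W(\omega)$. $\square$

## 3. The main result

For a cocycle $w:G\times X\to L$ and $a,b\in G$, set
$$w_x(a,b)=f_{a,b}(x)=w(a^{-1}b,\,b^{-1}x).$$
For a.e. $x$ we then have
$$w_x(a,b)\,w_x(b,c)=w_x(a,c),\qquad w_{gx}(ga,gb)=w_x(a,b),\qquad w_x(g^{-1},e)=w(g,x).\tag{3.a}$$
If $w$ is robust, then so is each $f_{a,b}$.

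**3.1. Theorem.** *Let $G$ be a countable nonamenable group with $\beta_1^{(2)}(G)=0$, and let $L$ be a Polish group. Every robust cocycle $w:G\times X\to L$ for a Bernoulli shift of $G$ untwists.*

*Proof.* Let $S$ and $h$ be given by Lemma 2.5. For $x\in X$ and $E\subset G$ define
$$U(x,E)=\{(a,b)\in\mathcal E_S:\ x\in A(f_{a,b},E)\cap A(f_{b,a},E)\},$$
and let $V(x,E)\subset G$ be the set of vertices which are transient for $U(x,E)$. Both sets are equivariant in $(x,E)$. They depend only on $E$ and on the coordinates of $x$ off $E$.

By robustness we can fix an integer $N$ such that Lemma 2.5 applies to $U(x,E)$ when $E$ is a $1/N$-set independent of $x$. The event $V(x,E)\ne\emptyset$ is invariant and has positive probability, so it holds a.s. From now on $E$ denotes such a set.

We will show that the coordinates off $E$ determine $w_x(a,b)$ for all $a,b\in V(x,E)$, even when $a$ and $b$ lie in different components of $U(x,E)$.

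**3.2. Lemma.** *Let $y\in X$ be independent of $(x,E)$. Almost surely,*
$$w_{x[\{v\},y]}(a,b)=w_x(a,b)\qquad\text{for all }v\in E\text{ and }a,b\in V(x,E).$$

*Proof.* Let $\Omega$ be the space of triples $\omega=(x,y,E)$. Choose finite symmetric sets $S\subset S_1\subset S_2\subset\cdots$ with union $G$, and put
$$\Gamma_n(\omega)=U(x,E)\cup\{(c,d)\in\mathcal E_{S_n}:\ \operatorname{Piv}_{f_{c,d}}(x,y)\subset cS_n\}.$$
These sets are equivariant, and by Lemma 2.3 they increase to $G\times G$ a.s. Fix $\omega$ in a conull set on which this and the conclusion of Lemma 2.6 hold. We may also assume that (3.a) holds at $x$ and at all the points $x[\{v\},y]$. By $(*)$, we may further assume that $w_x$ and $w_{x[\{v\},y]}$ agree on $U(x,E)$ for every $v\in E$.

Let $v\in E$ and $a,b\in V(x,E)$. Write $c\sim d$ if $w_x(c,d)=w_{x[\{v\},y]}(c,d)$. By (3.a) this is an equivalence relation on $G$. Let $u$ be the indicator function of the class of $a$. Then $du=0$ on $U(x,E)$.

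Suppose that $(c,d)\in\Gamma_n(\omega)$ and $du(c,d)\ne0$. Then $(c,d)\notin U(x,E)$ and $c\not\sim d$, so
$$v\in\operatorname{Piv}_{f_{c,d}}(x,y)\subset cS_n.$$
Hence $c\in vS_n$ and $d\in vS_n^2$. Thus $du$ has finite support on each $\Gamma_n(\omega)$, and Lemma 2.6 applies to $u$.

Choose $j_a,j_b\in\ell^2(U(x,E))$ with $\partial j_a=\delta_a$ and $\partial j_b=\delta_b$, and set
$$j=j_a-j_b+\delta_{(a,b)}.$$
Then $\partial j=0$, and $j\in\ell^2(\Gamma_m(\omega))$ as soon as $(a,b)\in\Gamma_m(\omega)$. Since $du$ vanishes on $U(x,E)$, we obtain
$$0=\langle du,j\rangle=u(b)-u(a).$$
Therefore $a\sim b$. $\square$

**3.3. Lemma.** *Almost surely, $x\in A(f_{a,b},E)$ for all $a,b\in V(x,E)$.*

*Proof.* Condition on $E$ and on the coordinates of $x$ off $E$. This fixes $V(x,E)$. For $a,b$ in this set, $f_{a,b}$ becomes a function $F$ on $(X_0,\mu_0)^E$. By Lemma 3.2, for almost every value of the conditioning, $F$ is a.s. unchanged when any one coordinate is resampled. Repeating this, it is unchanged when finitely many coordinates are resampled. By Kolmogorov's zero-one law, $F$ is essentially constant. $\square$

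**3.4. Lemma.** *There is a stable map $\Psi:X\times X\to L$ such that*
$$\Psi(gx,gy)=w(g,x)\,\Psi(x,y)\,w(g,y)^{-1}\quad\text{a.e., for all }g\in G.\tag{3.b}$$

*Proof.* We work on the Bernoulli shift of triples $z=(x,y,\kappa)$, where $\kappa\in\{1,\dots,N\}^G$ is uniform. Put
$$E_i=\{\kappa=i\},\qquad x^i=x[\{\kappa\le i\},y],$$
so that $x^0=x$ and $x^N=y$. Conditionally on $\kappa$, the points $x^{i-1}$ and $x^i$ have law $\mu$ and agree off $E_i$. In particular, $(x^{i-1},E_i)$ has the same law as $(x,E)$. By Lemma 3.3 and $(*)$, the set $V_i=V(x^{i-1},E_i)$ is a.s. nonempty and
$$w_{x^{i-1}}(a,b)=w_{x^i}(a,b)\qquad\text{for all }a,b\in V_i.$$
By (3.a), the element
$$\psi_i(z)=w_{x^{i-1}}(e,a)\,w_{x^i}(a,e)$$
is then independent of the choice of $a\in V_i$. Taking for $a$ the first element of $V_i$ in an enumeration of $G$, we see from 2.2.4° that $\psi_i$ is stable. Computing $\psi_i(gz)$ with the vertex $ga$ gives
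$$\psi_i(gz)=w_{x^{i-1}}(g^{-1},a)\,w_{x^i}(a,g^{-1})=w(g,x^{i-1})\,\psi_i(z)\,w(g,x^i)^{-1}.$$
So $\Psi=\psi_1\psi_2\cdots\psi_N$ is stable and satisfies $\Psi(gz)=w(g,x)\Psi(z)w(g,y)^{-1}$. By Lemma 2.4, it agrees a.e. with a stable function of $(x,y)$. $\square$

To finish the proof of the theorem, consider the stable map
$$\Theta(x,x',y)=\Psi(x,y)\Psi(x',y)^{-1}$$
on $X\times X\times X$. By (3.b),
$$\Theta(gx,gx',gy)=w(g,x)\,\Theta(x,x',y)\,w(g,x')^{-1}.$$
By Lemma 2.4, $\Theta$ does not depend on $y$. Thus $\Psi(x,y)=\Theta(x,x')\Psi(x',y)$ a.e. Fixing a suitable $x'$ by Fubini's theorem, we obtain Borel maps $\varphi,\chi:X\to L$ with $\Psi(x,y)=\varphi(x)\chi(y)^{-1}$ a.e. Now (3.b) becomes
$$\varphi(gx)^{-1}w(g,x)\varphi(x)=\chi(gy)^{-1}w(g,y)\chi(y)\qquad\text{for a.e. }(x,y).$$
The left side depends only on $x$ and the right side only on $y$, so both equal a constant $\rho(g)$. The cocycle identity shows that $\rho$ is a homomorphism. $\square$

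## 4. Applications

In 4.1–4.3, $G$ is a countable nonamenable group with $\beta_1^{(2)}(G)=0$, acting on $X$ by a Bernoulli shift $\sigma$.

**4.1. Corollary.** *The classes in $H^1(\sigma,\mathbb T)$ which contain a robust cocycle form a group naturally isomorphic to $\operatorname{Char}(G)$.*

*Proof.* Characters are robust cocycles, and by Theorem 3.1 every robust cocycle is cohomologous to one. If a character $\gamma$ is the coboundary of $\varphi$, then $\varphi$ is an eigenfunction of $\sigma$. Since $\sigma$ is mixing, $\varphi$ is constant and $\gamma=1$. $\square$

**4.2. Corollary.** *Let $\theta_x:G\to\mathbb R$ be a random function defined up to an additive constant. Assume that it is equivariant, i.e. $\theta_{gx}(ga)-\theta_{gx}(gb)=\theta_x(a)-\theta_x(b)$, and that its increments are robust functions of $x$. Then there are a homomorphism $\rho:G\to\mathbb R$ and a Borel function $\varphi$ such that, up to an additive constant,*
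$$\theta_x(a)=\rho(a)+\varphi(a^{-1}x).$$
*In particular, the random variables $\theta_x(a)-\theta_x(e)-\rho(a)$, $a\in G$, form a tight family.*

*Proof.* Apply Theorem 3.1 to the cocycle $w(g,x)=\theta_x(g^{-1})-\theta_x(e)$, and change the sign of the homomorphism. $\square$

**4.3. Corollary.** *Assume that $G$ has no nontrivial finite normal subgroup. Let a countable group $\Lambda$ act freely on $(X,\mu)$ with the same orbits as $G$, and define $w$ by $gx=w(g,x)\cdot x$. If $w$ is robust, then the two actions are conjugate through an isomorphism $G\simeq\Lambda$.*

*Proof.* The deduction from Theorem 3.1 is the standard one ([P1], [F]). Write $w(g,x)=\varphi(gx)\rho(g)\varphi(x)^{-1}$ and put $\Delta(x)=\varphi(x)^{-1}\cdot x$. Then $\Delta(gx)=\rho(g)\cdot\Delta(x)$, and $\Delta(x)$ lies in the orbit of $x$. By freeness, the nonempty fibers of $\Delta$ are the orbits of $\ker\rho$, and each has $|\ker\rho|$ points.

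Since the orbit relation preserves $\mu$, we have $\int|\Delta^{-1}(x)|\,d\mu(x)=1$. Hence $\ker\rho$ is finite, and so trivial. The same identity then shows that $\Delta$ is a.e. a bijection, and it preserves $\mu$ because it moves points within their orbits. Finally, let $\lambda\in\Lambda$. For a.e. $x$ we have $\lambda\cdot\Delta(x)=\Delta(gx)$ for some $g\in G$, so $\lambda=\rho(g)$. $\square$

**4.4. Remarks.** 1°. The hypothesis on $G$ holds for the following groups.

- Nonamenable groups with an infinite amenable normal subgroup ([CG]). An example is $\mathbb Z\wr\mathbb F_2$, singled out as a test case in [PeS] and [KL].
- Nonamenable groups with an infinite, finitely generated, normal subgroup of infinite index ([G1]).
- Lattices in $SO(n,1)$ for $n\ge3$ (see [L]).
- The groups constructed by Shlyakhtenko ([Sh]), which have $\beta_1^{(2)}(G)=0$ although $L(G)\simeq L(\mathbb F_2)$.

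2°. The condition $\beta_1^{(2)}(G)=0$ cannot be omitted. Let $G=H*\langle t\rangle$, with $H$ infinite and $t$ of infinite order. Let $w$ be the $\mathbb T$-valued cocycle which is trivial on $H$ and for which $w(t,x)$ is a nonconstant function of $x_e$. This cocycle is finitary. If it untwisted, $\varphi$ would be an eigenfunction for $H$, hence constant, and then $w(t,\cdot)$ would be constant too.
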